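\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{cite}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Keller-Segel system]{A short proof of the stability of Type I self-similar blowups for the Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of the parabolic-elliptic Keller-Segel system in dimensions $d\ge3$ near a backward self-similar solution. Collot and Zhang proved that such a blow-up is stable under bounded perturbations, along a Lipschitz manifold of finite codimension. We give a short proof of their result, including the convergence at the blow-up time and the Lipschitz dependence of that time. After a pointwise truncation, the nonlinearity of the partial mass equation is globally Lipschitz, with a small constant, between the Hilbert spaces attached to the linearized operator. The manifold then comes from the contraction principle, and one $L^\infty$ estimate removes the truncation. No modulation, topological argument or asymptotic analysis of eigenfunctions is needed. We also show that the explicit profile has a single radial unstable mode for all $d\geq3$, which removes a hypothesis that Collot and Zhang make for $d\ge4$.
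\end{abstract}

\maketitle

\section{Introduction}

\subsection{The parabolic-elliptic Keller-Segel system}

The system
\begin{equation}\label{KS}
\partial_t u=\Delta u-\nabla\cdot(u\nabla\Psi),\qquad -\Delta\Psi=u\qquad\text{in }\R^d
\end{equation}
describes cells of density $u$ that are attracted by a chemical $\Psi$ which they emit \cite{KS}. All our solutions are radial, and the second equation is understood as
\[
\nabla\Psi(x)=-\frac{x}{|x|^d}\int_0^{|x|}u(r)r^{d-1}dr .
\]
Every radial $u_0\in L^\infty(\R^d)$ generates a unique maximal solution, which becomes unbounded if its lifespan $T$ is finite; see \cite{GMS} and Lemma \ref{local}. Such a blow-up has type I when $(T-t)\|u(t)\|_{L^\infty}$ stays bounded, and type II otherwise.

\subsection{The two-dimensional case}

For $d=2$ the scaling $u\mapsto\lambda^2u(\lambda^2t,\lambda x)$ of \eqref{KS} leaves the mass unchanged. For localized nonnegative data, the value $8\pi$ of the mass separates global existence from blow-up \cite{BDP}. The stable singularity described in \cite{CGMN2} has type II and concentrates a steady state.

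\subsection{The higher dimensional case}

For $d\ge3$ there are still type II singularities, for instance collapsing rings \cite{CGMN3}, but there are also self-similar solutions
\begin{equation}\label{ss}
u(t,x)=\frac1{T-t}U\Big(\frac{x}{\sqrt{T-t}}\Big).
\end{equation}
For their role in the general theory of radial blow-up, see \cite{GMS,SW,ChS}. In this paper a \emph{profile} is a smooth radial function $U\not\equiv0$ such that \eqref{ss} solves \eqref{KS} and
\begin{equation}\label{hyp}
\int_{|x|<r}U\,dx=O(r^{d-2})\qquad\text{as }r\to\infty .
\end{equation}
The works \cite{HMV,BCKSV} provide a sequence of profiles $(U_n)_{n\geq1}$ for $3\le d\le9$ (see also \cite{NWZ}), and for all $d\geq3$ the explicit profile
\[
U_0(x)=\frac{4(d-2)(2d+|x|^2)}{(2(d-2)+|x|^2)^2}.
\]

\subsection{Main results}

Glogi\'c and Sch\"orkhuber \cite{GS} proved for $d=3$ that $U_0$ is stable under radial Schwartz perturbations that are small in $H^3$. Collot and Zhang \cite{CZ} then treated all the $U_n$, with radial perturbations that are only small in $L^\infty$. Nonradial stability is now known for $d=3$, by Li and Zhou \cite{LZ} for $U_0$, and in finite codimension by Li, Sun and Zhang \cite{LSZ} for the profiles of \cite{NWZ} of large index. These last two works take perturbations in $H^2$, so they do not contain the results of \cite{CZ}.

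We give a new proof of the two main theorems of \cite{CZ}, in the following form.

\begin{theorem}[Radial stability of $U_0$]\label{thm1}
Let $d\ge3$ and $U=U_0$. There are $\epsilon,\mu>0$ such that, for every radial $g$ with $\|g\|_{L^\infty}\le\epsilon$, the solution of \eqref{KS} with datum $u_0=U+g$ blows up at a finite time $T$ and has the following properties.

\noindent$(\mathrm i)$ \emph{Maximum norm.} For $0\le t<T$,
\[
(T-t)\Big\|u(t)-\frac1{T-t}U\Big(\frac{\cdot}{\sqrt{T-t}}\Big)\Big\|_{L^\infty}\lesssim\|g\|_{L^\infty}(T-t)^\mu .
\]

\noindent$(\mathrm{ii})$ \emph{Limit at the blow-up time.} The limit $u^*(x)=\lim_{t\to T}u(t,x)$ exists for all $x\ne0$. If $1\le p<d/2$ and $u_0\in L^p(\R^d)$, then $u^*\in L^p(\R^d)$ and $\|u(t)-u^*\|_{L^p}\to0$ as $t\to T$.

\noindent$(\mathrm{iii})$ \emph{Dependence on the datum.} For two such perturbations $g$ and $\bar g$,
\[
|T-\bar T|\lesssim\|u_0-\bar u_0\|_{L^\infty}\lesssim\|g-\bar g\|_{L^\infty}.
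\]
\end{theorem}

For a general profile $U$, let $N$ be the number of nonpositive eigenvalues of the radial linearized operator. Let $\phi_1,\dots,\phi_N$ be the corresponding modes, where $\phi_N$ is the one generated by a change of $T$. They are defined in Section \ref{sec3}. Fix a radial $\chi\in C_c^\infty$ equal to $1$ near the origin, put $\chi_R=\chi(\cdot/R)$ and $\varphi_j=\chi_R\phi_j$, and equip
\[
V=\Big\{g\in L^\infty(\R^d)\text{ radial}:\ \int_{\R^d}g\varphi_j\,dx=0\ \text{ for }1\le j\le N-1\Big\}
\]
with the $L^\infty$ norm.

\begin{theorem}[Finite Lipschitz codimensional stability]\label{thm2}
Let $d\ge3$, let $U$ be a profile, and let $R$ be large enough. There are $\epsilon,\mu>0$ and Lipschitz functions $c_1,\dots,c_{N-1}:V\to\R$, vanishing at $0$, such that for every $g\in V$ with $\|g\|_{L^\infty}\le\epsilon$ the solution of \eqref{KS} with datum
\[
u_0=U+g+\sum_{j=1}^{N-1}c_j(g)\varphi_j
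\]
blows up at a finite time $T$ and satisfies $(\mathrm i)$, $(\mathrm{ii})$ and $(\mathrm{iii})$.
\end{theorem}

\begin{remark}
For $d\ge4$, Theorem \ref{thm1} is stated in \cite{CZ} under the hypothesis $N=1$, supported by the numerics of \cite{BCKSV}. Proposition \ref{N0} proves this hypothesis. Theorem \ref{thm2} with $U=U_n$ gives the second theorem of \cite{CZ}. A zero eigenvalue is allowed. The choice $g=(\chi_{R'}-1)U$ with $R'$ large gives data in $C_c^\infty$.
\end{remark}

\subsection{Novelties}

The nonlinearity of the partial mass equation contains $r\partial_r(v^2)$. Since the perturbation $v$ does not decay, the unbounded factor $r$ obstructs a direct contraction in $L^\infty$. Collot and Zhang, following \cite{CRS}, modulate the scale, propagate six bootstrap bounds, and apply Brouwer's theorem. They then obtain the Lipschitz bounds from a second series of estimates on differences of solutions. They also need the behavior at infinity of the eigenfunctions, which they derive from Kummer's equation. The nonlinear part of \cite{LSZ} has a similar plan.

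Our observation is that in the Gaussian space where the linearized operator is self-adjoint, $r\partial_r$ costs a weight and no derivative:
\[
\|r\partial_ra\|_{H^{-1}_\rho}\lesssim\|(1+r)a\|_{L^2_\rho}\lesssim\|a\|_{H^1_\rho}.
\]
Replacing $v^2$ by $\min(v^2,\delta^2)$ therefore makes the nonlinearity globally Lipschitz from $H^1_\rho$ to $H^{-1}_\rho$, with constant $O(\delta)$. The existence and the Lipschitz regularity of the stable manifold then follow together from Young's inequality in an eigenbasis. The solution is never split into modes in $L^\infty$, so no pointwise information on the eigenfunctions is needed.

Several ingredients are borrowed. The partial mass equation and its weight are those of \cite{BCKSV,GS,CZ}. The fixed point is the classical one of Lyapunov and Perron. It is used in \cite{GS}, also with $T$ as a parameter, but in unweighted Sobolev spaces, where generation, decay and smoothing of the semigroup must first be proved. Truncating pointwise in order to build invariant manifolds in a Hilbert space is done for degenerate and singular diffusions by Seis \cite{Se} and by Choi and Seis \cite{CS}, who build on Koch \cite{Ko}. Combining an interior estimate with the maximum principle far from the origin is also done in \cite{CZ}. Beyond textbook facts, the proof below is self-contained.

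\subsection*{Organization of the paper}
Section \ref{sec2} introduces the partial mass, and Section \ref{sec3} the linearized operator. Both theorems are proved in Section \ref{sec4}. The Appendix recalls, with proofs, the maximum principle, an estimate for the heat equation, and the local Cauchy theory.

\section{Notations}\label{sec2}

\subsection{The partial mass framework}

We identify radial functions with functions of $r=|x|$, and write $\Delta_m=\partial_r^2+\frac{m-1}r\partial_r$ and $\Lambda=2+r\partial_r$. The reduced mass of $u$, which is twice that of \cite{GS,CZ}, is
\[
Hu(r)=\frac1{r^d}\int_0^ru(\tilde r)\tilde r^{d-1}d\tilde r=\int_0^1u(\theta r)\theta^{d-1}d\theta .
\]
It satisfies
\begin{equation}\label{H}
u=(d+r\partial_r)Hu,\qquad|Hu(r)|\le\tfrac1d\|u\|_{L^\infty(B_r)},\qquad\|r\partial_rHu\|_{L^\infty}\le2\|u\|_{L^\infty},
\end{equation}
where $B_r$ is the ball of radius $r$ in $\R^d$ centered at $0$. With $w=Hu$, the system \eqref{KS} and its integral over $B_r$ read
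\begin{align}
\partial_tu&=\Delta_du+\nabla\cdot(xwu)=\Delta_du+w\,r\partial_ru+u^2,\label{equ}\\
\partial_tw&=\Delta_{d+2}w+uw.\label{eqw}
\end{align}
Fix a profile $U$ and set
\[
\Phi=HU,\qquad\rho(r)=\exp\Big(-\frac{r^2}4+\int_0^r\tilde r\,\Phi(\tilde r)d\tilde r\Big).
\]

\begin{lemma}\label{decay}
We have $|\Phi|+|U|+r|\Phi'|+r|U'|\lesssim(1+r^2)^{-1}$.
\end{lemma}

\begin{proof}
Inserting \eqref{ss} in \eqref{eqw} and \eqref{equ} gives
\[
(r^{d+1}\rho\,\Phi')'=r^{d+1}\rho\,(\Phi-d\Phi^2),\qquad(r^{d-1}\rho\,U')'=r^{d-1}\rho\,(U-U^2).
\]
By \eqref{hyp}, $\Phi=O(r^{-2})$. Hence $\rho'/\rho=-r/2+O(1/r)$, and $\int_r^\infty\tilde r^k\rho\,d\tilde r=O(r^{k-1}\rho)$ for each $k$. By the first equation $r^{d+1}\rho\Phi'$ has a limit at infinity, which is zero since $\Phi$ is bounded. Integrating from infinity gives $\Phi'=O(r^{-3})$, so $U=O(r^{-2})$ by \eqref{H}. The same argument for the second equation gives $U'=O(r^{-3})$.
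\end{proof}

\subsection{Weighted spaces}

Let $L^2_\rho$ be the space of radial functions on $\R^{d+2}$ with scalar product
\[
(a,\zeta)_\rho=\int_0^\infty a\,\zeta\,\rho\,r^{d+1}dr .
\]
Let $H^1_\rho=\{a:\ a,\partial_ra\in L^2_\rho\}$, and let $H^{-1}_\rho$ be its dual for this pairing. By cutting off and mollifying, radial functions in $C_c^\infty(\R^{d+2})$ are dense in $H^1_\rho$. The constants in $\lesssim$ may depend on $d$ and $U$, and on $R$ once it is fixed.

\section{Eigenfunctions and spectral gap in weighted norms}\label{sec3}

\begin{lemma}\label{key}
For $a\in H^1_\rho$,
\begin{equation}\label{keyineq}
\|r\partial_ra\|_{H^{-1}_\rho}\lesssim\|(1+r)a\|_{L^2_\rho}\lesssim\|a\|_{H^1_\rho}.
\end{equation}
\end{lemma}

\begin{proof}
For radial $a,\zeta\in C_c^\infty$, an integration by parts gives
\[
(r\partial_ra,\zeta)_\rho+(ra,\partial_r\zeta)_\rho=\tfrac12(ra,r\zeta)_\rho-\big((d+2+r^2\Phi)a,\zeta\big)_\rho ,
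\]
and $r^2\Phi$ is bounded. Taking $\zeta=a$ we get $\|ra\|_{L^2_\rho}^2\le4\|ra\|_{L^2_\rho}\|\partial_ra\|_{L^2_\rho}+C\|a\|_{L^2_\rho}^2$, which proves the second inequality. Applying that inequality to $\zeta$ in the identity, we get $|(r\partial_ra,\zeta)_\rho|\lesssim\|(1+r)a\|_{L^2_\rho}\|\zeta\|_{H^1_\rho}$, which is the first. Both extend by density.
\end{proof}

The linearized operator is
\[
L=-\Delta_{d+2}+\big(\tfrac12-\Phi\big)r\partial_r+1-U-d\Phi .
\]
We realize it as the self-adjoint operator on $L^2_\rho$ associated with the closed form
\[
Q(a,\zeta)=(\partial_ra,\partial_r\zeta)_\rho+((1-U-d\Phi)a,\zeta)_\rho,\qquad a,\zeta\in H^1_\rho .
\]
By \eqref{keyineq} and Rellich's theorem, $H^1_\rho$ embeds compactly in $L^2_\rho$. So $L$ has an orthonormal basis of smooth eigenfunctions $(\psi_j)_{j\geq1}$, with eigenvalues $\lambda_j\to+\infty$. These are simple, because a smooth radial solution of $L\psi=\lambda\psi$ is determined by $\psi(0)$.

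Differentiating the reduced mass of \eqref{ss} in $T$ gives $L\Lambda\Phi=-\Lambda\Phi$. The function $\Lambda\Phi=U-(d-2)\Phi$ is in $H^1_\rho$ by Lemma \ref{decay}. It is not zero, since $\Phi$ is not a multiple of $r^{-2}$. We can therefore label the basis so that
\[
\lambda_j\le0\iff j\le N,\qquad\psi_N=\Lambda\Phi/\|\Lambda\Phi\|_{L^2_\rho}.
\]
We set $Y=\operatorname{span}(\psi_1,\dots,\psi_N)$. The modes in Theorem \ref{thm2} are $\phi_j=(d+r\partial_r)\psi_j$.

Fix $0<\mu\le\frac14$ with $\mu<\min_{j>N}\lambda_j$, and put $\nu_j=\lambda_j-\mu$. Then $\nu_j<0$ for $j\le N$, $\nu_j>0$ for $j>N$, and $|\nu_j|$ is comparable to $1+|\lambda_j|$. Writing $a_j=(a,\psi_j)_\rho$, we use from now on the equivalent norms
\begin{equation}\label{norms}
\|a\|_{H^1_\rho}^2=\sum_j|\nu_j|a_j^2,\qquad\|a\|_{H^{-1}_\rho}^2=\sum_j|\nu_j|^{-1}a_j^2 .
\end{equation}

\begin{lemma}\label{cut}
For each $j$, $H(\chi_R\phi_j)\to\psi_j$ in $L^2_\rho$ as $R\to\infty$.
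\end{lemma}

\begin{proof}
The weight $\rho$ is positive and eventually decreasing, so $\rho(r/\theta)\lesssim\rho(r)$ for $0<\theta\le1$. Hence $\|a(\theta\,\cdot)\|_{L^2_\rho}\lesssim\theta^{-1-d/2}\|a\|_{L^2_\rho}$. Since $\int_0^1\theta^{d/2-2}d\theta<\infty$, the operator $H$ is bounded on $L^2_\rho$. Now $H(\chi_R\phi_j)=\chi_R\psi_j-H(\psi_j\,r\partial_r\chi_R)$, and dominated convergence gives $\chi_R\psi_j\to\psi_j$ and $\psi_j\,r\partial_r\chi_R\to0$ in $L^2_\rho$.
\end{proof}

The next result serves only to deduce Theorem \ref{thm1} from Theorem \ref{thm2}. For $d=3$ it is proved in \cite{GS} by an integral criterion, and it is noted there that the method can be repeated in any given dimension. A Sturm comparison treats all dimensions at once.

\begin{proposition}\label{N0}
If $d\ge3$ and $U=U_0$, then $N=1$.
\end{proposition}

\begin{proof}
Let $D=2(d-2)+r^2$. Then $\Phi=4/D$ and $\Lambda\Phi=16(d-2)D^{-2}>0$. An eigenfunction $\psi_j$ with $j\neq N$ is orthogonal to $\Lambda\Phi$, so it vanishes at some $r_0>0$. Put $\xi=(r^2-r_0^2)D^{-2}$. Using $LD^{-2}=-D^{-2}$ we compute
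\[
D^2L\xi=-(r^2-r_0^2)-2(d+2)+\frac{16r^2}D+\Big(r^2-\frac{8r^2}D\Big)=r_0^2-2(d+2)+\frac{8r^2}{D}.
\]
This is strictly increasing in $r$. So it is positive on $\{r>r_0\}$ or negative on $\{r<r_0\}$, and therefore $L\xi/\xi>0$ on one of these two regions, say $\Omega$. For radial $\zeta\in C_c^\infty(\Omega)$, an integration by parts gives
\[
Q(\zeta,\zeta)=\|\xi\,\partial_r(\zeta/\xi)\|_{L^2_\rho}^2+\Big(\frac{L\xi}{\xi}\zeta,\zeta\Big)_\rho\ge\Big(\frac{L\xi}\xi\zeta,\zeta\Big)_\rho .
\]
As $\psi_j(r_0)=0$, the function $\zeta=\psi_j\mathbf 1_\Omega$ is a limit in $H^1_\rho$ of such test functions, and it satisfies the inequality by Fatou's lemma. It is not zero, by uniqueness for ordinary differential equations. Thus $\lambda_j\|\zeta\|_{L^2_\rho}^2=Q(\psi_j,\zeta)=Q(\zeta,\zeta)>0$.
\end{proof}

\section{Dynamical control of the flow}\label{sec4}

\subsection{Renormalisation}

Given a solution $u$ and a parameter $T\in[\frac12,\frac32]$, we write
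\begin{equation}\label{ren}
u(t,x)=\frac{U(y)+f(s,y)}{T-t},\qquad y=\frac x{\sqrt{T-t}},\qquad s=\log\frac T{T-t},\qquad v=Hf .
\end{equation}
With $r=|y|$, equations \eqref{equ} and \eqref{eqw} become
\begin{align}
\partial_sf&=\Delta_df+b\cdot\nabla f-f+(2U+f)f+rU'v,\label{eqf}\\
\partial_sv+Lv&=(2d+r\partial_r)\frac{v^2}2,\label{eqv}
\end{align}
where the vector field $b$ on $\R^d$ is given by
\begin{equation}\label{drift}
b=\big(\Phi+v-\tfrac12\big)y,\qquad\nabla\cdot b=U+f-\tfrac d2 .
\end{equation}

\subsection{The truncated flow}

For $0<\delta\le\frac14$ define
\[
\Theta(z)=\tfrac12\min(z^2,\delta^2),\qquad\cN(v)=(2d+r\partial_r)\Theta(v).
\]
The function $\Theta$ is $\delta$-Lipschitz on $\R$. For all $v,\bar v\in H^1_\rho$, Lemma \ref{key} thus gives
\begin{equation}\label{lip}
\|\cN(v)-\cN(\bar v)\|_{H^{-1}_\rho}\le C\delta\|(1+r)(v-\bar v)\|_{L^2_\rho}\le\tfrac12\|v-\bar v\|_{H^1_\rho},
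\end{equation}
where we fix $\delta$ small enough for the last inequality to hold. We call $v\in L^2(0,S;H^1_\rho)$ a solution of
\begin{equation}\label{trunc}
\partial_sv+Lv=\cN(v)
\end{equation}
with datum $a\in L^2_\rho$ if, for all $j$,
\begin{equation}\label{duh}
v_j(s)=e^{-\lambda_js}a_j+\int_0^se^{-\lambda_j(s-\sigma)}\cN(v(\sigma))_j\,d\sigma .
\end{equation}
Let $X$ be the Hilbert space with norm $\|v\|_X=\|e^{\mu s}v\|_{L^2(0,\infty;H^1_\rho)}$.

\begin{proposition}\label{manifold}
On each interval $(0,S)$, equation \eqref{trunc} has at most one solution with a given datum. There is a Lipschitz map $\Gamma:L^2_\rho\to Y$ with $\Gamma(0)=0$ such that, for every $a\in L^2_\rho$, the datum $a+\Gamma(a)$ has a global solution $v^a$ with $\|v^a\|_X\le2\|a\|_{L^2_\rho}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Existence.} For $v\in X$, define $\mathcal T_av$ by its coefficients. For $j>N$, $(\mathcal T_av)_j$ is the right-hand side of \eqref{duh}. For $j\le N$,
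\[
(\mathcal T_av)_j(s)=-\int_s^\infty e^{-\lambda_j(s-\sigma)}\cN(v(\sigma))_j\,d\sigma .
\]
In both cases, $e^{\mu s}$ times the integral is the convolution of $e^{\mu s}\cN(v)_j$ with a kernel of $L^1$ norm $|\nu_j|^{-1}$. By Young's inequality, \eqref{norms} and \eqref{lip},
\[
\|\mathcal T_av-\mathcal T_a\bar v\|_X^2\le\sum_j|\nu_j|^{-1}\big\|e^{\mu s}(\cN(v)-\cN(\bar v))_j\big\|_{L^2(0,\infty)}^2\le\tfrac14\|v-\bar v\|_X^2 .
\]
Also $\mathcal T_00=0$ and $\|\mathcal T_av-\mathcal T_{\bar a}v\|_X^2=\frac12\sum_{j>N}(a_j-\bar a_j)^2$. So $\mathcal T_a$ has a unique fixed point $v^a\in X$, with $v^0=0$ and $\|v^a-v^{\bar a}\|_X\le2\|a-\bar a\|_{L^2_\rho}$. It solves \eqref{trunc} with datum $a+\Gamma(a)$, where
\[
\Gamma(a)=-\sum_{j\le N}\Big(a_j+\int_0^\infty e^{\nu_j\sigma}\,e^{\mu\sigma}\cN(v^a(\sigma))_j\,d\sigma\Big)\psi_j .
\]
This map is Lipschitz by \eqref{lip} and the Cauchy-Schwarz inequality.

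\textbf{Step 2.} \emph{Uniqueness.} Choose $\gamma$ such that $\lambda_j+\gamma\ge|\nu_j|$ for all $j$. With the weight $e^{-\gamma s}$ in place of $e^{\mu s}$, every kernel in \eqref{duh} has $L^1$ norm at most $|\nu_j|^{-1}$. If $v,\bar v$ are solutions with the same datum, the estimate of Step 1 then bounds the norm of $e^{-\gamma s}(v-\bar v)$ in $L^2(0,S;H^1_\rho)$ by half of itself.
\end{proof}

\subsection{Description of the initial datum}

For a radial $g\in L^\infty$ and $\alpha=(c_1,\dots,c_{N-1},T-1)\in\R^N$, let $u_0=U+g+\sum_{j<N}c_j\varphi_j$. We write $|\alpha|$ for the maximum norm. The data in the variables \eqref{ren} are
\[
f(0)=Tu_0(\sqrt T\,\cdot)-U,\qquad v(0)=T(Hu_0)(\sqrt T\,\cdot)-\Phi .
\]

\begin{lemma}\label{data}
Let $R$ be large. On a ball of radial functions around $0$ in $L^\infty$, there is a Lipschitz map $g\mapsto\alpha(g)$ with $\alpha(0)=0$ such that, for $\alpha=\alpha(g)$ and some $a\in L^2_\rho$,
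\begin{equation}\label{small}
v(0)=a+\Gamma(a),\qquad\|a\|_{L^2_\rho}+\|f(0)\|_{L^\infty}\lesssim\|g\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
The map $\ell(\alpha)=\sum_{j<N}c_j\psi_j+\frac{T-1}2\Lambda\Phi$ is an isomorphism from $\R^N$ onto $Y$ and does not depend on $R$. Put $E(\alpha,g)=v(0)-\ell(\alpha)$, so that $E(0,0)=0$. At each $r>0$ the function $E$ is Lipschitz in $\alpha$, with
\[
\partial_{c_j}E=T(H\varphi_j)(\sqrt T\,\cdot)-\psi_j,\qquad\partial_TE=\tfrac12(\Lambda Hu_0)(\sqrt T\,\cdot)-\tfrac12\Lambda\Phi .
\]
The operator $\Lambda H$ is bounded on $L^\infty$ by \eqref{H}, and $r\partial_r\Lambda\Phi$ is bounded by Lemma \ref{decay}. So for $|\alpha|,\|g\|_{L^\infty}\le\eta\le\frac12$ we have, uniformly in $r$,
\[
|\partial_{c_j}E-(H\varphi_j-\psi_j)|+|\partial_TE|\le C_R\,\eta .
\]
With Lemma \ref{cut} this gives, in the same range,
\[
\|E(\alpha,g)-E(\bar\alpha,\bar g)\|_{L^2_\rho}\le\big(o_{R\to\infty}(1)+C_R\,\eta\big)|\alpha-\bar\alpha|+C\|g-\bar g\|_{L^\infty}.
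\]
Take $R$ large, then $\eta$ small, then $\|g\|_{L^\infty}$ much smaller than $\eta$. The map $\alpha\mapsto\ell^{-1}\Gamma(E(\alpha,g))$ is then a $\frac12$-contraction of $\{|\alpha|\le\eta\}$ into itself, and is Lipschitz in $g$. Its fixed point $\alpha(g)$ is therefore Lipschitz, with $\alpha(0)=0$. For $a=E(\alpha(g),g)$ we get $v(0)=a+\Gamma(a)$ and $\|a\|_{L^2_\rho}\lesssim\|g\|_{L^\infty}$. Finally, $\|f(0)\|_{L^\infty}\lesssim|\alpha(g)|+\|g\|_{L^\infty}$ because $\Lambda U$ is bounded.
\end{proof}

From now on $R$ is fixed, $\alpha=\alpha(g)$, and $u$ is the solution of \eqref{KS} with datum $u_0$ and lifespan $T_{\max}$. Thus $f$ is defined on the interval $[0,s_{\max})$ that corresponds to $0\le t<\min(T,T_{\max})$, and is bounded on compact subintervals.

\subsection{$L^\infty$ bound of $f$}

\begin{lemma}\label{Linfty}
Suppose that $S<s_{\max}$ and $\|f(s)\|_{L^\infty}\le\delta$ on $[0,S]$. Then
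\begin{equation}\label{fdecay}
\|f(s)\|_{L^\infty}\le C_0\|g\|_{L^\infty}e^{-\mu s}\qquad\text{on }[0,S],
\end{equation}
where $C_0$ does not depend on $S$ or $g$.
\end{lemma}

\begin{proof}
Fix $A$ such that $2|U|+r|U'|\le\frac14$ outside $B_A$. Let $h=e^{\mu s}f$. Let $M$ and $M_A$ be the suprema of $|h|$ on $[0,S]\times\R^d$ and on $[0,S]\times B_A$. By \eqref{eqf},
\begin{equation}\label{eqh}
\partial_sh=\Delta_dh+b\cdot\nabla h-(1-\mu)h+F,\qquad F=(2U+f)h+rU'\,Hh .
\end{equation}

\textbf{Step 1.} \emph{$L^2$ bound.} By \eqref{H}, $|v|\le\delta$ and $|\partial_rv|\le2\delta/r$. So $v$ is bounded in $H^1_\rho$, and \eqref{eqv} coincides with \eqref{trunc}. By density we may test this equation against $\psi_j$, which shows that $v$ is a solution in the sense of \eqref{duh}, with datum $v(0)$. By \eqref{small} and Proposition \ref{manifold}, $v=v^a$ on $(0,S)$. Next, $f=dv+r\partial_rv$ and Hardy's inequality in $\R^{d+2}$ give
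\[
\int_0^{2A}(f^2+v^2)r^{d-1}dr\lesssim\int_0^{2A}\Big(\frac{v^2}{r^2}+|\partial_rv|^2\Big)r^{d+1}dr\lesssim\|v\|_{H^1_\rho}^2 .
\]
Hence, on the cylinder $\mathcal C=(0,S)\times B_{2A}$,
\begin{equation}\label{L2}
\big\||h|+|Hh|\big\|_{L^2(\mathcal C)}\lesssim\|v^a\|_X\lesssim\|g\|_{L^\infty}.
\end{equation}

\textbf{Step 2.} \emph{Estimate inside the ball.} Write $b\cdot\nabla h=\nabla\cdot(bh)-h\nabla\cdot b$ in \eqref{eqh}. On $\mathcal C$, both $b$ and $\nabla\cdot b$ are bounded by \eqref{drift}, and $|F|\lesssim|h|+|Hh|$. Apply Lemma \ref{heat}, where $q=d+3$, with a cut-off equal to $1$ on $B_A$ and supported in $B_{2A}$. Using \eqref{small} and \eqref{L2} we obtain
\begin{equation}\label{inside}
M_A\lesssim\|f(0)\|_{L^\infty}+\big\||h|+|Hh|\big\|_{L^q(\mathcal C)}\lesssim\|g\|_{L^\infty}+M^{1-2/q}\|g\|_{L^\infty}^{2/q}.
\end{equation}

\textbf{Step 3.} \emph{Estimate in the whole space.} By \eqref{H} and $\delta\le\frac14$, we have $|F|\le M/2$ outside $B_A$ and $|F|\le CM_A$ inside. Lemma \ref{max}, applied to $e^{(1-\mu)s}h$, gives
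\[
M\le\|f(0)\|_{L^\infty}+\frac{M/2+CM_A}{1-\mu}\le\|f(0)\|_{L^\infty}+\tfrac23M+\tfrac43CM_A .
\]
With \eqref{inside} this yields $M\lesssim\|g\|_{L^\infty}+M^{1-2/q}\|g\|_{L^\infty}^{2/q}$. As $M$ is finite, $M\lesssim\|g\|_{L^\infty}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Proposition \ref{N0}, Theorem \ref{thm1} is the case $U=U_0$ of Theorem \ref{thm2}. Choose $\epsilon$ so small that, for $\|g\|_{L^\infty}\le\epsilon$, Lemma \ref{data} applies, $\|f(0)\|_{L^\infty}\le\delta/2$ and $C_0\epsilon\le\delta/2$. Take $c_j(g)$ and $T$ from Lemma \ref{data}. Composing with the radial retraction onto the ball of radius $\epsilon$ extends each $c_j$ to a Lipschitz function on all of $V$.

\textbf{Step 1.} \emph{Self-similar blow-up.} For every $S<s_{\max}$, Lemma \ref{max} applied to \eqref{eqf} gives a constant $C_S$ such that
\begin{equation}\label{nojump}
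\|f(s')\|_{L^\infty}\le\|f(s)\|_{L^\infty}+C_S(s'-s)\qquad\text{for }0\le s\le s'\le S .
\end{equation}
Let $s^*$ be the supremum of the times $S$ that satisfy the hypothesis of Lemma \ref{Linfty}. Then $s^*>0$ by \eqref{nojump}, and $\|f(s)\|_{L^\infty}\le\delta/2$ on $[0,s^*)$ by \eqref{fdecay}. Using \eqref{nojump} again, $s^*=s_{\max}$. If $T_{\max}<T$, then $u$ would be bounded up to $T_{\max}$, which is impossible. Hence $s_{\max}=\infty$ and \eqref{fdecay} holds for all $s\geq0$. This is $(\mathrm i)$. Since $U\not\equiv0$, it also shows that $T_{\max}=T$.

\textbf{Step 2.} \emph{A weighted estimate.} Let $\beta(t)=(T-t)^{\mu-1}$. This function is at least $\frac12$ and is integrable on $(0,T)$. By $(\mathrm i)$, \eqref{H} and Lemma \ref{decay},
\begin{equation}\label{rough}
|u(t,x)|+|w(t,x)|\lesssim|x|^{-2}+\beta(t).
\end{equation}
For $A\ge1$ and $0<\kappa\le1$, put
\[
\omega(x)=\frac{|x|^2}{A^2+|x|^2}\,(1+\kappa|x|^2)^{-d}.
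\]
We claim that for every $1\le p<\infty$, with $C_p$ independent of $A$ and $\kappa$,
\begin{equation}\label{weighted}
\sup_{0\le t<T}\|\omega u(t)\|_{L^p}\le C_p\big(\|\omega u_0\|_{L^p}+A^{-2}\big).
\end{equation}
By \eqref{equ} and Kato's inequality,
\[
\partial_t|u|^p\le\Delta|u|^p+\nabla\cdot(xw|u|^p)+(p-1)u|u|^p .
\]
The functions $r\partial_r\log\omega$ and $(r\partial_r)^2\log\omega$ are bounded uniformly in $A$ and $\kappa$, so $|x\cdot\nabla\omega^p|+|x|^2|\Delta\omega^p|\le C_p\omega^p$. We may test against $\omega^p$, since $u$ is bounded on compact time intervals and $\omega$ decays like $|x|^{-2d}$. With \eqref{rough} we find
\[
\frac d{dt}\int|\omega u|^pdx\le C_p\int\big(|x|^{-2}+\beta(t)\big)|\omega u|^pdx .
\]
Where $|x|^{-2}>\beta(t)$, we have $|x|<2$, and $|\omega u|\lesssim A^{-2}$ by \eqref{rough}. As $|x|^{-2}$ is integrable on $B_2$, the right-hand side is at most $C_p\beta(t)\int|\omega u|^pdx+C_pA^{-2p}$. Gronwall's lemma proves \eqref{weighted}.

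\textbf{Step 3.} \emph{Convergence of the solution.} By \eqref{weighted} with $A=\kappa=1$, the family $|x|^2u(t)$, $t<T$, is bounded in $L^p_{\rm loc}(\R^d)$ for every finite $p$. By H\"older's inequality,
\begin{equation}\label{loc}
u(t)\text{ is bounded in }L^p_{\rm loc}(\R^d)\text{ for every }1\le p<d/2 .
\end{equation}
The case $p=1$ shows that $w$ is bounded on $[0,T)\times K$ for every compact $K\subset\R^d\setminus\{0\}$. Hence $u$ and $xwu$ belong to $L^{d+3}((0,T)\times K)$. By Lemma \ref{heat} applied to \eqref{equ}, $u(t,x)$ has a limit $u^*(x)$ for each $x\ne0$.

Now let $u_0\in L^p$ with $1\le p<d/2$. The pointwise convergence and \eqref{loc}, used with a slightly larger exponent, give $u(t)\to u^*$ in $L^p_{\rm loc}(\R^d)$. Letting $\kappa\to0$ in \eqref{weighted} gives
\[
\sup_{t<T}\|u(t)\|_{L^p(|x|>A)}\le2C_p\Big(\Big\|\frac{|x|^2u_0}{A^2+|x|^2}\Big\|_{L^p}+A^{-2}\Big)\longrightarrow0\qquad\text{as }A\to\infty .
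\]
By Fatou's lemma $u^*$ obeys the same bound, and $(\mathrm{ii})$ follows.

\textbf{Step 4.} \emph{The Lipschitz dependence.} Lemma \ref{data} gives $|T-\bar T|+\|u_0-\bar u_0\|_{L^\infty}\lesssim\|g-\bar g\|_{L^\infty}$. Let $\Pi$ be the orthogonal projection of $L^2(\R^d)$ onto the span of $\varphi_1,\dots,\varphi_{N-1}$. These functions are in $C_c^\infty$, so the same formula defines a bounded operator on $L^\infty$. For $g,\bar g\in V$ we have $g-\bar g=(1-\Pi)(u_0-\bar u_0)$. Thus $\|g-\bar g\|_{L^\infty}\lesssim\|u_0-\bar u_0\|_{L^\infty}$, which proves $(\mathrm{iii})$.
\end{proof}

\section{Appendix}

The three lemmas below are standard. We include proofs because our data are only bounded and may change sign. A \emph{solution} on $[0,S)$ is a function that is smooth for positive times, bounded on $[0,S']$ for each $S'<S$, and attains its datum in $L^1_{\rm loc}$.

\begin{lem}[Maximum principle]\label{max}
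Let $h$ solve $\partial_sh=\Delta h+b\cdot\nabla h+F$ in $\R^m$, where $b$ is smooth for $s>0$, and $|b|/|y|$, $\nabla\cdot b$ and $F$ are bounded. Then
\[
\|h(s)\|_{L^\infty}\le\|h(0)\|_{L^\infty}+\int_0^s\|F(\sigma)\|_{L^\infty}d\sigma .
\]
\end{lem}

\begin{proof}
Call the right-hand side $M(s)$ and let $k=(\pm h-M)_+$. By Kato's inequality, $\partial_sk\le\Delta k+b\cdot\nabla k$. For $\omega=(1+|y|^2)^{-m}$ we get
\[
\frac d{ds}\int k\omega\le\int k\,\big(\Delta\omega-\nabla\cdot(b\omega)\big)\le C\int k\omega .
\]
Since $\int k\omega\to0$ as $s\to0$, we conclude that $k=0$.
\end{proof}

\begin{lem}[Local estimate]\label{heat}
Let $q=d+3$, and let $\zeta\in C_c^\infty(\R^d)$ have support $K$. Let $h$ solve $\partial_sh=\Delta h+\nabla\cdot G+F$ on $[0,S)\times\R^d$, and suppose that
\[
I=\big\||h|+|F|+|G|\big\|_{L^q((0,S)\times K)}<\infty .
\]
Then $\zeta h(s)-e^{s(\Delta-1)}(\zeta h(0))$ is uniformly continuous on $(0,S)\times\R^d$ and bounded by $C_\zeta I$, where $C_\zeta$ does not depend on $S$.
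\end{lem}

\begin{proof}
We have $(\partial_s-\Delta+1)(\zeta h)=F_0+\nabla\cdot F_1$, where
\[
F_0=\zeta(h+F)+h\Delta\zeta-G\cdot\nabla\zeta,\qquad F_1=\zeta G-2h\nabla\zeta .
\]
Extend $F_0$ and $F_1$ by zero outside $(0,S)$. Let $P=\mathbf 1_{s>0}\,e^{-s}(4\pi s)^{-d/2}e^{-|y|^2/4s}$. By Duhamel's formula, the function in the statement is the space-time convolution $P*F_0+\nabla P*F_1$. Since $q>d+2$, both $P$ and $\nabla P$ lie in $L^{q'}(\R^{1+d})$. H\"older's inequality gives the bound, and the continuity of translations in $L^{q'}$ gives the uniform continuity.
\end{proof}

\begin{lem}[Cauchy theory]\label{local}
For radial $u_0$ with $\|u_0\|_{L^\infty}\le M$, equation \eqref{equ} has a unique maximal radial solution, and its lifespan is at least $1/(2M)$. In particular, a maximal solution with finite lifespan is unbounded.
\end{lem}

\begin{proof}
For two solutions, $z=w-\bar w$ satisfies $\partial_tz=\Delta_{d+2}z+\bar w\,r\partial_rz+(u+d\bar w)z$ by \eqref{eqw}. Lemma \ref{max} in $\R^{d+2}$ and Gronwall's lemma give uniqueness.

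If $u_0\in C_c^\infty$, the bound $\|\nabla\Psi\|_{L^\infty}\lesssim\|u\|_{L^1\cap L^\infty}$ allows a Picard iteration of Duhamel's formula in $L^1\cap L^\infty$, which gives a local solution. Its $L^1$ norm does not increase, and $\|u(t)\|_{L^\infty}\le M+\int_0^t\|u\|_{L^\infty}^2$ by Lemma \ref{max}. So it exists up to time $1/(2M)$, with $|u|\le2M$.

In general, approximate $u_0$ in $L^1_{\rm loc}$ by radial $u_0^k\in C_c^\infty$ bounded by $M$. On balls centered at $0$, $Hu^k$ is as regular as $u^k$. Interior parabolic estimates therefore give a subsequence that converges smoothly on compact subsets of $\{t>0\}$. By Lemma \ref{heat}, $|\zeta u^k(t)-e^{t(\Delta-1)}(\zeta u_0^k)|\le C_{\zeta,M}\,t^{1/q}$ for all $k$, so the limit attains the datum $u_0$.
\end{proof}

\end{document}
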